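\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[bottom=3cm, top=3cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathsf d}
\newcommand{\de}{\,\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\Leb}{\mathscr L}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\rcd}{\mathsf{RCD}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
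\newtheorem{defn}[thm]{Definition}

\title[Sub-Finsler manifolds can satisfy the $\cd$ condition]{Sub-Finsler manifolds can satisfy the curvature-dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sub-Riemannian manifold satisfies the curvature-dimension condition $\cd(K,N)$ only if it is Riemannian, and a sub-Finsler Carnot group satisfies it only if it is abelian. We show that this rigidity does not extend to sub-Finsler manifolds. For every large $n$ we exhibit a norm for which the Baouendi--Grushin structure on $\R^{n+1}$, whose rank drops along a line, is a non-branching $\cd(0,25n+1)$ space with respect to the Lebesgue measure. In this space tangent cones jump in the interior of a geodesic, and the gradient flow of a Busemann function is not Lipschitz. We also prove that no such example exists if the reference norm is smooth and strongly convex.
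\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The condition $\cd(K,N)$ of Lott--Villani \cite{LV09} and Sturm \cite{Stu06} expresses a lower Ricci bound and an upper dimension bound through convexity of entropies along optimal transport. It is satisfied by normed spaces and by Finsler manifolds with weighted Ricci curvature bounded below \cite{Oht09}. A long series of papers has asked whether it is also compatible with a constraint on the directions of motion. In sub-Riemannian geometry the answer is no. Juillet \cite{Jui21} treated distributions that nowhere have full rank. Magnabosco and Rossi \cite{MR23} opened the harder case in which the rank is full almost everywhere, proving failure on two-dimensional and on strongly regular almost-Riemannian manifolds. The general statement is due to Rizzi--Stefani for smooth positive measures and to Navarro--Pan for arbitrary ones.

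\begin{thm}[\cite{RS23,NP25}]\label{thm:known}
If a complete sub-Riemannian manifold, with a Radon measure of full support, satisfies $\cd(K,N)$ for some $K\in\R$ and $N\in(1,\infty)$, then it is Riemannian.
\end{thm}

Since the $\cd$ condition does not single out scalar products, the natural setting for the question is sub-Finsler geometry. This is also the setting that matters for the structure theory of $\cd$ spaces \cite{MMR25}. Failure was proved for strongly convex norms when the rank is nowhere full \cite{MR23b}, for every norm on the first Heisenberg group \cite{BMRT24}, and very recently for every norm on every non-abelian Carnot group \cite{MR26}. These results suggest that Theorem \ref{thm:known} has a sub-Finsler version, with only the rank-varying case left to prove. We show that this version is false.

On $M=\R^n\times\R\ni(x,z)$ consider the Baouendi--Grushin vector fields
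\begin{equation}\label{eq:frame}
X_i=\partial_{x_i},\qquad Y_i=x_i\partial_z,\qquad i=1,\dots,n.
\end{equation}
They are bracket generating and span the tangent space, except on the \emph{axis} $\{x=0\}$, where their rank is $n$. For $x,u\in\R^n$ with $|u|\le1$ set
\begin{equation}\label{eq:Z}
Z(u,x)=\Big[(1-|u|^2)\big((1-|u|^2)|x|^2+|x\wedge u|^2\big)\big((1-|u|^2)|x|^2+2|x\wedge u|^2\big)\Big]^{1/4}.
\end{equation}
We measure the control of $\sum_i(u_iX_i+\kappa_iY_i)$ by the norm on $\R^{2n}$ whose unit ball is
\begin{equation}\label{eq:ball}
\B=\{(u,\kappa)\mid |u|\le1,\ \langle\kappa,x\rangle\le Z(u,x)\text{ for all }x\in\R^n\},
\end{equation}
and we denote by $\di$ the resulting sub-Finsler distance. Our main result is the following.

\begin{thm}\label{thm:main}
There is $n_0$ such that, for every $n\ge n_0$, the sub-Finsler manifold $(M,\di,\Leb^{n+1})$ is complete, non-branching, and satisfies $\cd(0,25n+1)$.
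\end{thm}

To our knowledge this is the first sub-Finsler manifold that is not Finsler and satisfies a curvature-dimension condition. The vector fields are polynomial, the measure is the Lebesgue measure, and the entropy inequality holds along every Wasserstein geodesic between absolutely continuous measures. With the Euclidean norm in place of \eqref{eq:ball}, the same fields give a bi-Lipschitz equivalent distance which, by Theorem \ref{thm:known}, is not $\cd(K,N)$ for any measure of full support.

The norm \eqref{eq:ball} is not both smooth and strongly convex. Our second result shows that this is unavoidable. It extends the theorem of Rizzi and Stefani, for finite $N$, to regular norms.

\begin{thm}\label{thm:smooth}
Consider a complete sub-Finsler manifold, of possibly varying rank, with a smooth and strongly convex reference norm and a smooth positive measure. If it satisfies $\cd(K,N)$ for some $K\in\R$ and $N\in(1,\infty)$, then it is Finsler.
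\end{thm}

The example also shows that two basic regularity properties of $\rcd$ spaces fail for non-branching $\cd$ spaces. In an $\rcd(K,N)$ space tangent cones vary continuously along the interior of a geodesic \cite{CN12,Den20}, and in an $\rcd(0,N)$ space the gradient flow of the Busemann function of a line acts by isometries \cite{Gig13}. Known pathologies of this kind, such as those in \cite{Mag22}, come with branching geodesics.

\begin{cor}\label{cor}
Let $n\ge n_0$ and let $v\in\R^n$ be a unit vector. Then $t\mapsto(tv,0)$ is a line in $(M,\di)$, and:
\begin{enumerate}
\item the tangent cones at its points are isometric to a single normed space for $t\ne0$, and not isometric to it for $t=0$;
\item the gradient flow of its Busemann function preserves the measure, but is not locally Lipschitz.
\end{enumerate}
\end{cor}

Let us explain the choice of $Z$. Every straight line in a slice $\{z=\text{const}\}$ is globally minimizing, so no positive curvature is available along it. For the Euclidean norm the cost of vertical motion changes along such a line, and this creates negative curvature. In \eqref{eq:Z}, when $|u|$ is close to $1$, the admissible vertical speed is essentially proportional to the angular momentum $|x\wedge u|$, which is \emph{constant} along straight lines. The negative curvature is thereby reduced to $O(\nu/|x|^2)$, where $\nu\in[0,1]$ is a parameter that vanishes on these lines. On the other hand, each of the $n-2$ directions orthogonal to the plane of motion contributes a positive curvature of at least $\nu/(5|x|^2)$. For large $n$ the positive terms win.

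Compensating the negative curvature of a Grushin metric by a sphere of large dimension is the idea behind the Ricci limit spaces of Pan and Wei \cite{PW22}; see also \cite{DHPW23,RS23,BT24}. Those spaces are half-spaces with a weight that vanishes on the boundary. The closest earlier examples are the cone-Grushin spaces of Navarro and Pan \cite{NP25}, which are $\rcd$ structures on $\R^n$ but are not sub-Riemannian along their singular curve. What is new here is that the shape of the norm does the work, so that the frame and the measure remain smooth.

We do not compute $n_0$. The structure \eqref{eq:frame} needs $2n$ generators at the axis, so it is not almost-Riemannian in the strict sense of \cite{MR23}. Finally, $M$ is Finsler almost everywhere, so it does not decide the open question of whether all $\cd(K,N)$ spaces are rectifiable.

\section{Preliminaries}

\subsection{Sub-Finsler geometry}
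A \emph{sub-Finsler structure} on a connected manifold consists of smooth bracket-generating vector fields $X_1,\dots,X_k$ and a \emph{reference norm} $\|\cdot\|$ on $\R^k$. The fields span the distribution $\D$, which carries the norm
\[
F(v)=\min\Big\{\|u\| \Bigm| v=\sum_iu_iX_i\Big\}.
\]
The distance $\di$ is the infimum of the $F$-lengths of curves tangent to $\D$. The structure is \emph{Finsler} if $\D$ is the whole tangent bundle. The reference norm is \emph{smooth and strongly convex} if its square is smooth with positive definite Hessian away from the origin. For a covector $\lambda$ we put $H(\lambda)=\|(\langle\lambda,X_i\rangle)_i\|_*$ and $\Ham=H^2/2$.

A \emph{geodesic} is a length-minimizing curve with constant speed, parametrized on $[0,1]$ unless we say otherwise. The space is \emph{non-branching} if two geodesics that agree on a non-trivial interval coincide.

\subsection{Jacobi fields and Hamiltonian flow}\label{sec:jacobi}
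Let $\Omega\subset\R^m$ be open, with a continuous Finsler norm $F$ and a smooth positive measure $\m=\varpi\Leb^m$. We call an open set $\U\subset T^*\Omega$ \emph{regular} if $\Ham$ is smooth on $\U$ and its Hessian $A$ along the fibres is positive definite there. By Legendre duality, $F^2$ is then smooth near the corresponding velocities.

Let $\lambda(t)\in\U$ be an integral curve of $\Ham$, with projection $\gamma$. The linearized Hamilton equations have the form
\begin{equation}\label{eq:jacobi}
\dot X=BX+AP,\qquad \dot P=-CX-B^\intercal P,
\end{equation}
with $C$ symmetric. A solution by $m\times m$ matrices is \emph{Lagrangian} if $X^\intercal P$ is symmetric. Its \emph{Jacobian} is $J(t)=\varpi(\gamma(t))|\det X(t)|$. We say that $\U$ is \emph{$N$-concave} if, for every Lagrangian solution along every such curve, $J^{1/N}$ is concave on each interval where $J>0$.

The next lemma is the usual Riccati argument, written relative to one known solution. Let $(X_0,P_0)$ be Lagrangian with Jacobian $J_0>0$, and set
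\begin{equation}\label{eq:ric}
\begin{gathered}
\hat A=X_0^{-1}AX_0^{-\intercal},\qquad \Theta=\tfrac12\hat A^{-1/2}\tfrac{d\hat A}{dt}\hat A^{-1/2},\\
\Ric=-\tfrac{d^2}{dt^2}\log J_0-|\Theta|^2,\qquad S=\tfrac d{dt}\log J_0+\tr\Theta,
\end{gathered}
\end{equation}
where $|\cdot|$ is the Frobenius norm.

\begin{lem}\label{lem:riccati}
For every Lagrangian solution with $J>0$, the function $f=\log J$ satisfies
\begin{equation}\label{eq:bochner}
\dot f=S+\tr V,\qquad\ddot f=-\Ric-|V|^2,
\end{equation}
for a symmetric matrix $V(t)$, whose value at a given time can be prescribed by choosing the solution. In particular $\ddot f+\dot f^2/N\le-\Ric+S^2/(N-m)$ for every $N>m$.
\end{lem}

\begin{proof}
Both $PX^{-1}$ and $P_0X_0^{-1}$ solve $\dot Q=-C-B^\intercal Q-QB-QAQ$. Hence the symmetric matrix $\Sigma=X_0^\intercal(PX^{-1}-P_0X_0^{-1})X_0$ satisfies
\[
\dot\Sigma=-\Sigma\hat A\Sigma,\qquad \tfrac d{dt}\log(J/J_0)=\tr(\hat A\Sigma).
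\]
Differentiating once more gives \eqref{eq:bochner} with $V=\hat A^{1/2}\Sigma\hat A^{1/2}-\Theta$. The last claim follows from $(S+\tr V)^2/N\le S^2/(N-m)+(\tr V)^2/m$ and $(\tr V)^2\le m|V|^2$.
\end{proof}

By \eqref{eq:bochner}, $\Ric$ is the weighted Ricci curvature $\Ric_\infty$ of \cite{Oht09}. To compute it we use two remarks. First, $\hat A$ is the quadratic form $A$, acting on variations $\delta\lambda$ of the covector, written in the coordinates $X_0^\intercal\delta\lambda$. Second, if $\hat A=\sum_i\omega_i^2$ for a basis of linear forms with $\dot\omega_i=\sum_jm_{ij}\omega_j$, then $\Theta$ is orthogonally conjugate to the symmetric part of $(m_{ij})$.

\section{The curvature-dimension condition}

\subsection{$\cd(0,N)$ spaces}
Let $(\mathsf X,\di,\m)$ be a proper geodesic metric measure space and let $e_t(\gamma)=\gamma(t)$. An \emph{optimal geodesic plan} is a probability measure $\eta$ on geodesics such that $(e_0,e_1)_\#\eta$ is an optimal coupling for $\di^2$. Such plans join any two probability measures with finite second moment, and the endpoints of the geodesics in $\supp\eta$ form a $\di^2$-cyclically monotone set \cite[Chs.\ 5 and 7]{Vil09}.

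\begin{defn}
A finite measure $\eta$ on geodesics is \emph{$N$-convex} if $(e_t)_\#\eta=\rho_t\m\ll\m$ for all $t\in[0,1]$ and, for all $N'\ge N$,
\begin{equation}\label{eq:cd}
\int\rho_t^{1-1/N'}\de\m\ge(1-t)\int\rho_0^{1-1/N'}\de\m+t\int\rho_1^{1-1/N'}\de\m .
\end{equation}
The space satisfies $\cd(0,N)$ if any two absolutely continuous probability measures with finite second moment are joined by an $N$-convex optimal geodesic plan.
\end{defn}

For general $K$ we refer to \cite{Stu06}. We only use that tangent cones of $\cd(K,N)$ spaces are $\cd(0,N)$.

\subsection{A criterion along regular geodesics}
Our norm is singular in some directions, so the smooth theory of \cite{Oht09} does not apply directly. The following substitute only involves the geodesics used by the plan. It combines the Jacobian method of \cite{CMS01} with Lipschitz regularity at intermediate times, as in \cite{BB07}.

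\begin{prop}\label{prop:criterion}
Let $\U\subset T^*\Omega$ be regular and $N$-concave, and let $\di$ be a distance on $\Omega$ which does not exceed the $F$-length of any curve. Let $\Gamma$ be a compact family of integral curves $\lambda\colon[0,1]\to\U$ of $\Ham$. Assume that their projections $\gamma$ have $F$-length $\di(\gamma_0,\gamma_1)$, and that the pairs $(\gamma_0,\gamma_1)$ form a $\di^2$-cyclically monotone set. Then every finite measure $\eta$ on these geodesics with $(e_0)_\#\eta,(e_1)_\#\eta\ll\m$ is $N$-convex.
\end{prop}

\begin{proof}
By cyclical monotonicity there are real functions $\varphi_0,\varphi_1$ on the sets of initial and final points such that $\varphi_1(y)-\varphi_0(x)\le\di^2(x,y)/2$, with equality at each $(\gamma_0,\gamma_1)$. Fix $s\in(0,1)$ and define
\[
f^+(y)=\inf_\gamma\Big\{\varphi_0(\gamma_0)+\frac{\di^2(\gamma_0,y)}{2s}\Big\},\qquad
f^-(y)=\sup_\gamma\Big\{\varphi_1(\gamma_1)-\frac{\di^2(y,\gamma_1)}{2(1-s)}\Big\}.
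\]
Then $f^-\le f^+$, with equality on the compact set $K_s$ of all points $\gamma_s$. For small $h\in\R^m$, the action $\int_0^sF^2/2$ of the curve $\gamma_t+(t/s)h$ is a smooth function of $h$. Its differential at $h=0$ is $\lambda_s$, and its second derivatives are bounded uniformly on $\Gamma$. This bounds $f^+$ from above near $\gamma_s$, and deforming $\gamma|_{[s,1]}$ bounds $f^-$ from below. We obtain
\[
|f^+(\gamma_s+h)-f^+(\gamma_s)-\langle\lambda_s,h\rangle|\le C_s|h|^2\qquad\text{for }|h|\le h_s .
\]
Comparing these expansions at two nearby points shows that $\lambda_s$ is a Lipschitz function of $\gamma_s\in K_s$. By Whitney's theorem it is the restriction to $K_s$ of the differential of a $C^{1,1}$ function.

Take $s=1/2$, compose this differential with the Hamiltonian flow, and project. We get Lipschitz maps $T_t$, defined near $K_{1/2}$, with $T_t(\gamma_{1/2})=\gamma_t$ for $t\in[0,1]$. For $t\in(0,1)$ the previous step, applied with $s=t$, shows that $T_t|_{K_{1/2}}$ is bi-Lipschitz. At almost every $y\in K_{1/2}$, the set $K_{1/2}$ has density one and the $C^{1,1}$ function has a symmetric Hessian. At such a point $DT_t(y)$ is the first component of a Lagrangian solution of \eqref{eq:jacobi}, and it is invertible for every $t\in(0,1)$. So the Jacobian $J_y(t)$ of $T_t$ with respect to $\m$ has the property that $J_y^{1/N'}$ is concave on $[0,1]$ for $N'\ge N$.

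Let $\mu_t=(e_t)_\#\eta$. For Borel $E\subset K_{1/2}$ and $i=0,1$, the area formula gives
\[
\mu_{1/2}(E)\le\mu_i(T_iE)\le\int_E\rho_i(T_iy)J_y(i)\de\m(y).
\]
Hence $\mu_{1/2}=\rho_{1/2}\m$ with $\rho_{1/2}(y)\le\rho_i(T_iy)J_y(i)$. For $t\in(0,1)$ the bi-Lipschitz property gives $\mu_t=\rho_t\m$ with $\rho_{1/2}(y)=\rho_t(T_ty)J_y(t)$. Therefore
\[
\int\rho_t^{1-1/N'}\de\m\le\int\big(J_y(t)/\rho_{1/2}(y)\big)^{1/N'}\de\mu_{1/2}(y)
\]
for all $t\in[0,1]$, with equality for $t\in(0,1)$. The right-hand side is concave in $t$, and \eqref{eq:cd} follows.
\end{proof}

\section{A norm for the Baouendi--Grushin structure}\label{sec:example}

From now on $M$, $Z$ and $\B$ are as in \eqref{eq:frame}--\eqref{eq:ball}, with $n\ge3$. For $x\ne0$ and $|u|\le 1$ we write
\[
r=|x|,\qquad a=\langle u,x\rangle/r,\qquad b=|u\wedge x|/r,\qquad\eps=1-a^2 .
\]
Since $1-|u|^2=\eps-b^2$, formula \eqref{eq:Z} becomes
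\begin{equation}\label{eq:Z2}
Z=r\,\eps^{1/4}(\eps^2-b^4)^{1/4}.
\end{equation}
Note that $(1-|u|^2)^{3/4}|x|\le Z\le|x|$, and that $Z$ is smooth where $|u|<1$ and $x\ne0$.

\subsection{The unit ball}

\begin{lem}\label{lem:ball}
The set $\B$ is the unit ball of a norm. The induced unit ball at $(x,z)$ is
\[
\{(u,\dot z)\mid|u|\le1,\ |\dot z|\le Z(u,x)\}.
\]
\end{lem}

\begin{proof}
First, $Z$ is concave in $u$. Indeed, $\eps$ is concave, $b^2$ is convex, and on $\{s\ge t\ge0\}$ the function $\sqrt{s^2-t^2}$ is concave, increasing in $s$ and decreasing in $t$. So $\sqrt{\eps^2-b^4}$ is concave, and \eqref{eq:Z2} is a product of powers of concave functions with total exponent $3/4$. Hence $\B$ is convex. It is symmetric, and by the bounds on $Z$ it is compact with non-empty interior.

Second, $Z$ is a seminorm in $x$. This is clear for $|u|\in\{0,1\}$. Otherwise split $x=x_\parallel+x_\perp$ with respect to $u$, and put $\vartheta=1+|u|^2$, $s=(1-|u|^2)^{1/2}|x_\parallel|$ and $t=\vartheta^{1/4}|x_\perp|$. With $q=(1+\vartheta)/\sqrt\vartheta\in[2,6]$ we have
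\[
\frac{Z^4}{1-|u|^2}=s^4+qs^2t^2+t^4=\Big(1-\frac q6\Big)(s^4+t^4)+\frac q{12}\big((s+t)^4+(s-t)^4\big).
\]
So $Z$ is a norm of $(s,t)$, non-decreasing in $s,t\ge0$, and $s,t$ are seminorms of $x$. By the Hahn--Banach theorem, for each $u$ the values $\langle\kappa,x\rangle$ with $(u,\kappa)\in\B$ fill $[-Z(u,x),Z(u,x)]$.
\end{proof}

Unit-speed curves satisfy $|\dot x|\le1$ and $|\dot z|\le|x|$, so $(M,\di)$ is proper and geodesic. Rotations of $x$, and translations and reflections of $z$, are isometries. The dilation $(x,z)\mapsto(sx,s^2z)$ multiplies distances by $s$. Moving outwards by $|z-z'|^{1/2}$, then vertically, then back, we see that
\begin{equation}\label{eq:dist}
|x-x'|\le\di\big((x,z),(x',z')\big)\le|x-x'|+3|z-z'|^{1/2}.
\end{equation}
In the coordinates $\lambda=(p,\zeta)$ the Hamiltonian is
\begin{equation}\label{eq:H}
H=\max_{|u|\le1}\big\{\langle p,u\rangle+|\zeta|Z(u,x)\big\}.
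\end{equation}

\subsection{Coordinates on the unit sphere}
Fix $x\ne0$. For $|u|<1$ set
\begin{equation}\label{eq:notation}
\sigma=\frac{b^4}{\eps^2},\quad\nu=1-\sigma,\quad D=1+\frac{a^2\nu}2,\quad W=\frac\eps D,\quad c=1+\frac\nu2-\frac{a^2\nu(10-\nu)}{12}.
\end{equation}
For $(a^2,\nu)\in[0,1]^2$ we have $1\le D\le3/2$ and $3/4\le c\le3/2$.

The unit vector $(u,Z(u,x))$ has a unique dual unit covector $(p,\zeta)$, and it satisfies $\zeta>0$ and $p=-\zeta\,\partial_uZ$. Let $p_a$ be the radial component of $p$, and put
\[
L=|x\wedge p|,\qquad p_b=L/r,\qquad p_w=r\zeta,\qquad w=Z/r .
\]
From \eqref{eq:Z2} we get $\partial_a\log Z=-a(2+\nu)/(2\nu\eps)$ and $b\,\partial_b\log Z=-\sigma/\nu$. The normalization $\zeta(Z-\langle u,\partial_uZ\rangle)=1$ therefore reads $\zeta Z=\nu W$. It follows that $bp_b=\sigma W$ and $wp_w=\nu W$, and that
\begin{equation}\label{eq:param}
b=\sigma^{1/4}\eps^{1/2},\quad w=\nu^{1/4}\eps^{3/4},\quad p_b=\frac{\sigma^{3/4}\eps^{1/2}}D,\quad p_w=\frac{\nu^{3/4}\eps^{1/4}}D .
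\end{equation}

Suppose $b\ne0$, and consider a variation of $(a,b)$. We write
\[
E=\delta\log\eps,\quad I=\delta\log(\nu/\sigma),\quad\alpha=\delta\log p_b,\quad\beta=\delta\log p_w,\quad\chi=\alpha-\beta,\quad\xi=\sigma\alpha+\nu\beta .
\]
Let $\G=\delta p_a\delta a+\delta p_b\delta b+\delta p_w\delta w$. Since $p=-\zeta\,\partial_uZ$, we have $\G=-\zeta\,\partial_u^2Z(\delta u,\delta u)$. Where $H$ is smooth, $\G$ is also its Hessian along the variation of the covector.

\begin{lem}\label{lem:G}
The following identities hold:
\begin{equation}\label{eq:linear}
\chi=\frac{E-3I}4,\qquad D\xi-\frac23a^2\sigma\nu\chi=\frac{cE}2,\qquad \G=W\Big(\frac{\sigma\nu}3\chi^2+\frac{c\,(\delta a)^2}{\eps^2}\Big).
\end{equation}
If $b=0$ and only $a$ varies, the last two hold with $\sigma=0$ and $\xi=\beta$.
\end{lem}

\begin{proof}
We have $\delta\log\sigma=-\nu I$, $\delta\log\nu=\sigma I$ and $2\delta D=-\nu\eps E+a^2\sigma\nu I$. By \eqref{eq:param},
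\[
\alpha=-\tfrac34\nu I+\tfrac12E-\delta D/D,\qquad\beta=\tfrac34\sigma I+\tfrac14E-\delta D/D .
\]
This gives the formula for $\chi$, and $D\xi=\frac14(2-\nu)DE+\frac12\nu\eps E-\frac12a^2\sigma\nu I$. The second identity follows because $c=\frac12(2-\nu)D+\nu\eps-\frac13a^2\sigma\nu$.

For the third we may assume $a\ne0$, by continuity. The covector stays on the dual unit sphere, so $a\,\delta p_a=-b\,\delta p_b-w\,\delta p_w=-W\xi$. Also $\delta a=-\eps E/(2a)$. Using $\alpha=\xi+\nu\chi$ and $\beta=\xi-\sigma\chi$, we find
\[
\frac\G W=\frac{\eps E\xi}{2a^2}+\sigma\alpha\Big(\frac E2-\frac{\nu I}4\Big)+\nu\beta\Big(\frac{3E}4+\frac{\sigma I}4\Big)=\frac{DE\xi}{2a^2}-\frac{\sigma\nu\chi(E+I)}4 .
\]
Since $E+I=\frac43(E-\chi)$, the second identity turns this into $cE^2/(4a^2)+\sigma\nu\chi^2/3$. When $b=0$ the same computation applies without the terms that contain $\sigma$.
\end{proof}

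Thus $\partial_u^2Z$ is negative definite where $b\ne0$: in the plane of $x$ and $u$ by Lemma \ref{lem:G}, and in the orthogonal directions because $\partial_bZ/b<0$. On the segment $b=0$, the second derivative of $Z$ in $a$ is negative. In particular $Z$ is strictly concave in $u$.

If $\zeta\ne0$ and $x\ne0$, the maximum in \eqref{eq:H} is therefore attained at a unique $u$. This point satisfies $|u|<1$, because $Z\ge(1-|u|^2)^{3/4}|x|$ and $Z=0$ for $|u|=1$. By the implicit function theorem, the following two sets are regular:
\begin{itemize}
\item $\U_g=\{\zeta\ne0,\ L\ne0\}$, in the cotangent bundle of $\{x\ne0\}$;
\item $\U_\omega=\{\zeta\ne0\}$, in the cotangent bundle of the half-plane $\Pi_\omega=\{(r\omega,z)\mid r>0\}$, for each $\omega\in\mathbb S^{n-1}$.
\end{itemize}
We give $\{x\ne0\}$ the Lebesgue measure and $\Pi_\omega$ the measure $r^{n-1}\de r\de z$.

\subsection{Geodesics}

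\begin{lem}\label{lem:geod}
The space $(M,\di)$ is non-branching, and each geodesic is of one of three types.
\begin{enumerate}
\item \emph{Flat}: a possibly constant straight segment in a slice $\{z=\mathrm{const}\}$.
\item \emph{Generic}: the projection of an integral curve of $\Ham$ in $\U_g$.
\item \emph{Radial}: a curve in a plane $\R\omega\times\R$ which, away from the axis, is the projection of an integral curve in $\U_{\omega}$ or $\U_{-\omega}$. With unit speed, it satisfies $|\dot z|\le(3/2)^3|\zeta|^3|x|^4$.
\end{enumerate}
\end{lem}

\begin{proof}
Parametrize a non-constant geodesic by arc length. By the Pontryagin maximum principle \cite[Ch.\ 12]{AS04} it has a non-zero Lipschitz lift $(p,\zeta)$ with $\zeta$ and $H$ constant and $\dot p=-\zeta\kappa$. For almost every time, the control $(u,\kappa)$ maximizes $\langle p,u\rangle+\zeta\langle\kappa,x\rangle$ over $\B$. If $H=0$, then $p=0$, $\zeta\ne0$ and $x\equiv0$, so the curve is constant. We may thus normalize $H=1$. Also $x\ne0$ at almost every time, since the speed is one.

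If $\zeta=0$, then $u=p$ is a constant unit vector and $Z(u,\cdot)=0$, so the geodesic is flat. If $\zeta\ne0$, then almost everywhere $|u|<1$, $p=-|\zeta|\partial_uZ$ and $\dot p=-|\zeta|\partial_xZ$. Rotation invariance of $Z$ shows that $x\wedge p$ is constant. If it is non-zero, the geodesic is generic.

Suppose that $\zeta\neq0$ and $x\wedge p=0$. Then $b=0$, so away from the axis $x/|x|$ is locally constant and the lift follows the flow in $\U_{x/|x|}$. By \eqref{eq:param}, $|\zeta|r=\eps^{1/4}/D$ and $|\dot z|=r\eps^{3/4}$, which gives the bound on $\dot z$. If $x(t_*)=0$, then $|p(t_*)|=1$, and \eqref{eq:H} shows that $u(t)\to p(t_*)$ as $t\to t_*$. So the geodesic crosses the axis in the direction $p(t_*)$ and remains in one plane. Just after $t_*$, the relation $|\zeta|r=\eps^{1/4}/D$ determines $\dot r=a>0$ as a function of $r$, so the continuation is unique. The same holds backwards in time.

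In all cases the lift is determined by its value at one time. At a point with $x\ne0$ this value is determined by the velocity: it is $(u,0)$ if $|u|=1$, and the covector of the previous subsection, up to the sign of $\zeta$, if $|u|<1$. Hence geodesics do not branch.
\end{proof}

\subsection{Computation of the curvature}

\begin{prop}\label{prop:curv}
If $n$ is large enough and $N=25n+1$, then $\U_g$ and $\U_\omega$ are $N$-concave.
\end{prop}

\begin{proof}
We must show that $f=\log J$ satisfies $\ddot f+\dot f^2/N\le0$ at each time $t_0$. This quantity is a continuous function of $\lambda(t_0)$ and of $PX^{-1}(t_0)$, so we may assume $a(t_0)\ne0$. By homogeneity and symmetry we may also assume $H=1$ and $\zeta>0$. Throughout the proof a prime denotes $r\frac d{dt}$, so that $(\log r)'=a$. We treat $\U_g$ in Steps 1--4 and $\U_\omega$ in Step 5.

\smallskip
\emph{Step 1: the equations of motion.} Since $L=rp_b$ and $\zeta=p_w/r$ are constant, the variation given by the prime has $\alpha=-a$ and $\beta=a$. Thus $\chi=-2a$ and $\xi=a(\nu-\sigma)$. By \eqref{eq:linear} we have $E=2ah$, where
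\[
h=\frac{D(\nu-\sigma)+\frac43a^2\sigma\nu}c=\nu k-1,\qquad k=\frac{10-a^2\nu}{4c}\in\Big[\frac32,\frac{10}3\Big].
\]
Together with $I=(E-4\chi)/3$, this gives
\begin{equation}\label{eq:motion}
(\log\eps)'=2ah,\qquad a'=-\eps h,\qquad I=a\Big(2+\frac23\nu k\Big),\qquad\nu'=\sigma\nu I .
\end{equation}
Let $\Rat$ be the ring of rational functions of $(a^2,\nu)$ without poles on $[0,1]^2$. Its elements are bounded, and all those appearing below are independent of $n$. By \eqref{eq:motion}, for $\phi\in\Rat$,
\begin{equation}\label{eq:ring}
\phi'\in a\Rat,\qquad(\nu\phi)'\in a\nu\Rat,\qquad(\sigma\nu\phi)'\in a\sigma\nu\Rat .
\end{equation}
In particular $D',c',h'\in a\nu\Rat$.

\smallskip
\emph{Step 2: a reference solution.} Rotate so that $x(t)$ and $p(t)$ lie in the plane of the first two coordinates, with $x(t_0)=(r,0,\dots,0)$. Consider the first integrals
\[
\Ham,\qquad\zeta,\qquad x_1p_j-x_jp_1\quad(j=2,\dots,n).
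\]
Their Poisson brackets vanish along our curve, so their Hamiltonian vector fields form a Lagrangian solution $(X_0,P_0)$. The columns of $X_0$ are $\dot\gamma$, $\partial_z$, $x_1\partial_{x_2}-x_2\partial_{x_1}$, and $x_1\partial_{x_j}$ for $j\ge3$. Hence
\[
J_0=r|a|\,|x_1|^{n-2},
\]
and, up to signs, the coordinates $X_0^\intercal\delta\lambda$ are $\delta H$, $\delta\zeta$, $\delta L$ and $x_1\delta p_j$ for $j\ge3$.

Write $\delta\lambda=\delta H\cdot\lambda+\delta\lambda_0$, with $\delta\lambda_0$ tangent to the dual unit sphere. The forms $\alpha=\delta L/L-\delta H$ and $\beta=\delta\zeta/\zeta-\delta H$ associated with $\delta\lambda_0$ have constant coefficients in these coordinates. For $j\ge3$, reflection symmetry decouples $\delta p_j$ from the other variables, and the corresponding entry of $A$ is $b/p_b=rb/L$. Therefore
\begin{equation}\label{eq:Ahat}
\hat A=(\delta H)^2+\G+\sum_{j\ge3}\frac{rb}{Lx_1^2}\,(x_1\delta p_j)^2 .
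\end{equation}
So $\Ric$ and $S$ in \eqref{eq:ric} are sums of a \emph{planar} term, coming from $r|a|$ and $\G$, and $n-2$ equal \emph{transversal} terms.

\smallskip
\emph{Step 3: the transversal terms.} By \eqref{eq:param} and \eqref{eq:motion},
\[
(\log rb)'=a+ah-\frac{\nu I}4=ag,\qquad\text{where}\quad g=\nu\Big(k-\frac12-\frac{\nu k}6\Big)\in\Big[\frac34\nu,\frac{17}6\nu\Big].
\]
At time $t_0$ we have $\dot x_1=a$ and $\ddot x_1=(a'-b^2)/r$. Hence $r^2\frac{d^2}{dt^2}\log x_1=a'-b^2-a^2$, and the corresponding entry of $r\Theta$ is $a(g/2-1)$. Each transversal direction thus contributes $ag/2$ to $rS$, and contributes to $r^2\Ric$ the amount
\begin{equation}\label{eq:positive}
b^2-a'+a^2-a^2\Big(\frac g2-1\Big)^2=\eps(\sqrt\sigma+h)+a^2g\Big(1-\frac g4\Big)\ge\frac{\eps\nu}2+\frac{7a^2\nu}{32}\ge\frac\nu5 .
\end{equation}
Here we used $\sqrt\sigma+h\ge\sigma+h=\nu(k-1)$.

\smallskip
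\emph{Step 4: the planar term.} Since $\xi=\beta+\sigma\chi$, Lemma \ref{lem:G} gives $\G=\omega_1^2+\omega_2^2$, with
\[
\omega_1=\sqrt{\frac{W\sigma\nu}3}\,\chi,\qquad\omega_2=\sqrt{\frac Wc}\,\frac Da\,(\beta+\psi\chi),\qquad\psi=\sigma-\frac{2a^2\sigma\nu}{3D}.
\]
The forms $\chi$ and $\beta$ are constant in time. So $\omega_1'=m_1\omega_1$ and $\omega_2'=m_2\omega_2+m_3\omega_1$, where
\begin{align*}
m_1&=\frac12\Big(2ah-\frac{D'}D+(\sigma-\nu)I\Big)\in a\nu\Rat,\\
m_2&=\frac12\Big(2ah+\frac{D'}D-\frac{c'}c\Big)+\frac{\eps h}a\in\frac ha+a\nu\Rat,\\
m_3^2&=\frac{3D^2(\psi')^2}{c\,\sigma\nu a^2}\in\sigma\nu\Rat .
\end{align*}
The memberships follow from \eqref{eq:motion} and \eqref{eq:ring}; for the last one note that $\psi'\in a\sigma\nu\Rat$. Next, put
\[
\ell=(\log r|a|)'=a-\frac{\eps h}a=a\nu k-\frac ha .
\]
The planar contribution to $rS$ is $\ell+m_1+m_2$, which lies in $a\nu\Rat$. The planar contribution to $-r^2\Ric$ is
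\[
(\ell'-a\ell+m_2^2)+m_1^2+\tfrac12m_3^2 .
\]
The last two summands lie in $\nu\Rat$. Modulo $\nu\Rat$ we have $\ell'\equiv-\eps h^2/a^2$, $-a\ell\equiv h$ and $m_2^2\equiv h^2/a^2$. Their sum is $h^2+h=\nu kh\in\nu\Rat$. Hence both planar contributions are bounded in absolute value by $C\nu$, with $C$ independent of $n$.

\smallskip
\emph{Step 5: the half-plane.} In $\U_\omega$ we have $\sigma=0$ and $\nu=1$. The formulas for $E$ and $a'$ in Step 1 remain valid, with $h=k-1\ge1/2$. We use the reference solution generated by $\Ham$ and $\zeta$, for which
\[
J_0=r|a|\,r^{n-2},\qquad \hat A=(\delta H)^2+\omega_2^2,\qquad\psi=0 .
\]
The factor $r|a|$ and the form $\omega_2$ contribute $\ell+m_2$ to $rS$ and $\ell'-a\ell+m_2^2$ to $-r^2\Ric$. Both are bounded by Step 4. Each of the other $n-2$ factors $r$ contributes $a$ to $rS$, and $a^2-a'=a^2+\eps h\ge1/2$ to $r^2\Ric$.

\smallskip
\emph{Conclusion.} In both cases, after enlarging $C$, we obtain for large $n$
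\[
r^2\Ric\ge\Big(\frac{n-2}5-C\Big)\nu\ge\frac{n\nu}6,\qquad r|S|\le\Big(\frac{17}{12}(n-2)+C\Big)\nu\le2n\nu .
\]
The dimension $m$ is $n+1$ or $2$, so $N-m\ge24n$ and $S^2/(N-m)\le\Ric$. Lemma \ref{lem:riccati} concludes the proof.
\end{proof}

\section{The Baouendi--Grushin space satisfies \texorpdfstring{$\cd$}{CD}}

One class of geodesics is not covered by the previous section, namely the radial ones that cross the axis. We show that optimal transport does not use them. Bacher and Sturm \cite{BS14} prove a statement of the same kind for the vertex of a cone.

\begin{lem}\label{lem:cross}
Let $n\ge34$ and let $\Gamma$ be a set of geodesics whose endpoints form a $\di^2$-cyclically monotone set. Consider the radial geodesics in $\Gamma$ that meet the axis but have no endpoint on it. Their initial points form a Lebesgue negligible set.
\end{lem}

\begin{proof}
Such a geodesic $\gamma$ joins $(s_0\omega,z_0)$ to $(s_1\omega,z_1)$, where $\omega\in\mathbb S^{n-1}$, $s_0>0$ and $s_1\ne0$. By countable subadditivity we may assume, for a fixed $j$, that $1/j\le|s_i|\le j$, $|z_i|\le j$ and $|\zeta|\le j$, where $\zeta$ refers to unit speed. Let $\Lambda(\gamma)$ be the length of $\gamma$. We claim that there is $\theta_j>0$ such that
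\begin{equation}\label{eq:cut}
\di\big(\gamma_0,(s_1\tilde\omega,z_1)\big)\le\Lambda(\gamma)-\theta^4/8\qquad\text{whenever }\tilde\omega\in\mathbb S^{n-1},\ \theta=|\omega-\tilde\omega|\le\theta_j .
\end{equation}
Follow $\gamma$ up to a point of the axis, and then follow its image under a rotation taking $\omega$ to $\tilde\omega$. This curve has length $\Lambda(\gamma)$. Consider its two points at arc length $\tau=\theta^2\le1/j$ from the junction. Their $x$-coordinates are multiples of $\omega$ and $\tilde\omega$ of size at most $\tau$, so they differ by at most $\tau|\omega+\tilde\omega|\le\tau(2-\theta^2/4)$. By Lemma \ref{lem:geod}, their $z$-coordinates differ by at most $7j^3\tau^5$. By \eqref{eq:dist}, their distance is at most $2\tau-\theta^4/4+C_j\theta^5$. This proves \eqref{eq:cut}.

Suppose that the initial points have positive outer measure. Then so do the directions $\omega$ lying in some cap of diameter $\theta_j$. For small $\theta_0$, we can thus select at least $c_0\theta_0^{1-n}$ geodesics whose directions lie in this cap and are $\theta_0$-separated. Two of them, $\gamma$ and $\tilde\gamma$, have parameters $(s_0,z_0,s_1,z_1)$ within $C\theta_0^{(n-1)/4}$ of each other. By \eqref{eq:cut} and \eqref{eq:dist},
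\[
\di(\gamma_0,\tilde\gamma_1)\le\Lambda(\gamma)-\theta_0^4/8+C'\theta_0^{(n-1)/8}<\Lambda(\gamma)
\]
for small $\theta_0$, because $(n-1)/8>4$. Likewise $\di(\tilde\gamma_0,\gamma_1)<\Lambda(\tilde\gamma)$. This contradicts cyclical monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge34$ be as in Proposition \ref{prop:curv}, and let $N=25n+1$. Completeness and non-branching were proved in Section \ref{sec:example}. Let $\eta$ be any optimal geodesic plan between absolutely continuous measures. We show that $\eta$ is $N$-convex.

For $t\in(0,1)$, the map $e_t$ is injective on $\supp\eta$. Indeed, if $\gamma_t=\tilde\gamma_t$, the concatenation of $\gamma|_{[0,t]}$ and $\tilde\gamma|_{[t,1]}$ gives
\[
\di^2(\gamma_0,\tilde\gamma_1)\le t\Lambda(\gamma)^2+(1-t)\Lambda(\tilde\gamma)^2,
\]
and similarly with the two curves exchanged. Cyclical monotonicity forces equality. So the concatenation is a geodesic, and $\gamma=\tilde\gamma$ by non-branching.

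It is therefore enough to split $\eta$ into countably many restrictions to disjoint Borel sets and to prove that each is $N$-convex. In fact, for $t\in(0,1)$ their time-$t$ marginals are mutually singular, so the left-hand side of \eqref{eq:cd} is additive. The right-hand side is subadditive, since $s\mapsto s^{1-1/N'}$ is.

By Lemmas \ref{lem:geod} and \ref{lem:cross}, $\eta$-almost every geodesic is generic, or radial and disjoint from the axis, or flat. Exhausting each class by compact families, we may assume that $\eta$ is concentrated on one such family.

In the generic case, Propositions \ref{prop:criterion} and \ref{prop:curv} apply directly.

In the radial case, each geodesic stays in one half-plane $\Pi_\omega$. The Lebesgue measure is the integral over $\omega$ of the measures $r^{n-1}\de r\de z$. Since $(e_0)_\#\eta$ is absolutely continuous, we can disintegrate $\eta=\int\eta_\omega\de\omega$. For almost every $\omega$, the endpoint marginals of $\eta_\omega$ are absolutely continuous on $\Pi_\omega$, with densities the restrictions of $\rho_0$ and $\rho_1$. By Propositions \ref{prop:criterion} and \ref{prop:curv}, $\eta_\omega$ is $N$-convex in $\Pi_\omega$. Integrating over $\omega$ gives the claim for $\eta$.

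In the flat case we disintegrate with respect to $z$ in the same way. By \eqref{eq:dist} each slice is the Euclidean space $\R^n$, whose cotangent bundle is regular and $N$-concave, since $\Ric=S=0$ there. So Proposition \ref{prop:criterion} applies on each slice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The curve is a line by \eqref{eq:dist}. Off the axis the tangent cone is the normed space described in Lemma \ref{lem:ball}. The symmetries and dilations act transitively on $\{x\ne0\}$, so these normed spaces are all isometric. Their unit balls are strictly convex, so they are uniquely geodesic. At the origin the tangent cone is $M$ itself, by dilation invariance. A geodesic joining two distinct points of the axis must leave it, and can then be rotated. So $M$ is not uniquely geodesic, which proves (1).

For $t>0$, vertical motion gives $\di((tv,0),(tv,z))\le|z|/t$. With \eqref{eq:dist}, this shows that the Busemann function of the line is $\langle x,v\rangle$. Its gradient flow consists of the translations $(x,z)\mapsto(x+tv,z)$, which preserve $\Leb^{n+1}$. By dilation invariance, $\di((0,0),(0,z))$ is a positive multiple of $|z|^{1/2}$. Hence the translation by $-tv$ is not Lipschitz near $(tv,0)$.
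\end{proof}

\section{Smooth strongly convex norms do not satisfy \texorpdfstring{$\cd$}{CD}}

The proof of Theorem \ref{thm:smooth} follows the plan of Rizzi and Stefani \cite{RS23}, who produce isometries of the tangent cone. Here we only obtain maps preserving the distribution, and this suffices. We use three known results.
\begin{itemize}
\item[(a)] The measured tangent cone of a sub-Finsler manifold with a smooth positive measure is its nilpotent approximation, with the Lebesgue measure \cite{Bel96,MR24}. On an open dense set of points it is a Carnot group.
\item[(b)] A non-abelian sub-Finsler Carnot group with a Haar measure is not $\cd(0,N)$ \cite[Thm.\ 1.1]{MR26}.
\item[(c)] On a smooth, strongly convex Finsler manifold, $\cd(0,N)$ implies $\Ric_\infty\ge0$ \cite[Thm.\ 1.2]{Oht09}. The proof of this implication only uses small sets and short geodesics, so it applies to a Finsler open subset of a $\cd(0,N)$ space.
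\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $m$ be the dimension of the manifold, fix a point, and let $d$ be the rank of the distribution there. We must show that $d=m$. By (a) we may replace the manifold by its nilpotent approximation at this point, which is $\cd(0,N)$. This is $\R^m$ with the Lebesgue measure and bracket-generating polynomial vector fields $X_1,\dots,X_k$. Their constant linear combinations are complete and divergence free. The coordinates $y_1,\dots,y_d$ of weight one have constant derivatives $X_iy_j$, and $\D_0$ is spanned by $\partial_{y_1},\dots,\partial_{y_d}$.

If $\D$ had full rank nowhere, a second blow-up would contradict (b). Since the fields are polynomial, $\D$ therefore has full rank on an open dense set $\Omega$. On $\Omega$ the structure is a smooth, strongly convex Finsler one.

Let $\varphi\ne0$ be a linear function of $y_1,\dots,y_d$. The vector $q=(X_i\varphi)_i$ is constant and non-zero, so $\Ham(d\varphi)$ is constant. The graph of $d\varphi$ is thus invariant under the Hamiltonian flow. On it, the flow projects to the flow of $V_\varphi=\sum_iv_iX_i$, where $v$ is the gradient of $\|\cdot\|_*^2/2$ at $q$. The fibre Hessian of $\Ham$ along the graph is the smooth tensor
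\[
A=\sum_{i,j}h_{ij}X_i\otimes X_j,
\]
where $(h_{ij})$ is the positive definite Hessian of $\|\cdot\|_*^2/2$ at $q$. The range of $A$ at each point is $\D$.

In \eqref{eq:ric} take for $X_0$ the differential of the flow of $V_\varphi$. Then $J_0=1$, and $\hat A$ is the pull-back of $A$ by the flow. So $\Ric=-|\Theta|^2$, and (c) gives $\Theta=0$. The Lie derivative of $A$ along $V_\varphi$ therefore vanishes on $\Omega$, and hence everywhere. In particular the flow of $V_\varphi$ preserves $\D$.

Let $\mathcal O$ be the orbit of the origin under all the fields $V_\varphi$. Along $\mathcal O$ the rank of $\D$ is $d$. By the orbit theorem \cite[Ch.\ 5]{AS04}, $\mathcal O$ is an immersed submanifold whose tangent spaces are spanned by push-forwards of the $V_\varphi$ under compositions of their flows. Hence $T\mathcal O\subset\D$. The vectors $V_\varphi(0)$ span $\D_0$, because $V_\varphi\varphi=\|q\|_*^2>0$ for every $\varphi\ne0$. So $\dim\mathcal O=d$ and $T\mathcal O=\D|_{\mathcal O}$. All the $X_i$ are then tangent to $\mathcal O$, and the bracket-generating condition gives $d=m$.
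\end{proof}

\end{document}
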